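\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\widetilde}

\title{Schubert cells and Whittaker functionals for $\GL(r,\R)$: A short proof via column reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kim's theorem, conjectured by Miller and Schmid, on birational coordinates for the Schubert cells of $\GL(r)$. We obtain the coordinates by column reduction of a single matrix, which is defined by a first-order recurrence. All five parts of the theorem follow from three short inductions on $r$, with no use of paths or minors. We also give a direct proof, by integration by parts, of the theorem's original application, the analytic continuation of Jacquet integrals.
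\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Whittaker functionals on the principal series of $\GL(r,\R)$ are given by Jacquet integrals \cite{Jacquet}, which converge for some parameters and must be continued analytically to the others. The continuation is classical; see \cite{Kostant}, \cite[Section 15.4]{Wallach} and \cite{CHM}. Miller and Schmid proposed to derive it from a change of variables on the Schubert cells that turns the Whittaker character into a product of factors $e^{2\pi i/n_\alpha}$. According to \cite{Kim2}, their unpublished note \cite{MS} constructs this change of variables for the longest Weyl group element and conjectures its existence in general. Kim proved the conjecture in \cite{Kim1,Kim2}, and has since applied the result to Bessel functions \cite{Kim3}.

Kim defines the change of variables by sums over families of disjoint paths. His proof evaluates minors of the resulting matrix and differentiates the path sums. It occupies Sections 3--9 of \cite{Kim2} and rests on the combinatorial identities of \cite{Kim1}. In this paper we prove the same theorem by elementary matrix algebra, without using any result of those papers.

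\subsection{Set-up and main results}
We keep the notation of \cite{Kim2}. Let $F$ be a field of characteristic $0$. In $G=\GL(r,F)$, write $N$ for the upper unitriangular subgroup and $B_-$ for the lower triangular subgroup. Fix a permutation matrix $w$, with $w_{i,j}=1$ exactly when $j=\pi(i)$, and put
\[
\sigma=\pi^{-1},\qquad I=\Inv(\pi^{-1})=\{(i,j)\mid i<j,\ \sigma(i)>\sigma(j)\}.
\]
Let $N^{w^{-1}}$ be the group of $n\in N$ whose entries above the diagonal vanish outside $I$. The entries $n_\alpha$ with $\alpha\in I$ are the \emph{free variables}, and $V_w$ is the set of them. In the matrix $wn$, the variable $n_{i,j}$ stands in row $\sigma(i)$ and column $j$. Thus a matrix lies in $wN^{w^{-1}}$ if and only if each column $j$ has a $1$ in row $\sigma(j)$, with only zeros above this $1$ and to its left.

The set $I$ is ordered by
\begin{equation}\label{order}
(i',j')\prec(i,j)\quad\text{if}\quad j'>j,\quad\text{or if}\quad j'=j\ \text{ and }\ \sigma(i')>\sigma(i).
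\end{equation}
The \emph{level} of $n_{i,j}\in V_w$ is
\begin{equation}\label{level}
\|n_{i,j}\|=\sigma(i)+j-r+\#\{l>j\mid \sigma(l)>\sigma(i)\}=\#\{l\le j\mid \sigma(l)\le\sigma(i)\}.
\end{equation}
The first expression is the definition in \cite{Kim2}. Both equal $\sigma(i)-\#\{l>j\mid\sigma(l)<\sigma(i)\}$. The last set in \eqref{level} contains $i$ and $j$, so the sets $B_w(k)$ of free variables of level $k$, for $2\le k\le r$, partition $V_w$.

\begin{thm}[{\cite[Theorem 1.9]{Kim2}}]\label{main}
For every $w$ there is a birational map $R=R_w\colon (n_\alpha)_{\alpha\in I}\mapsto(u_\alpha)_{\alpha\in I}$ of $F^{|I|}$ with the following properties. Here $u\in N^{w^{-1}}$ is the matrix with free entries $u_\alpha$.
\begin{enumerate}
\item[(i)] On $(F^\times)^{|I|}$, the map $R$ is smooth and has maximal rank.
\item[(ii)] If no $n_\alpha$ is zero, then $wu=xb$ with $x\in N$ and $b\in B_-$, and
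\[
x_{k,k+1}=\sum_{n_\alpha\in B_w(k+1)}\frac1{n_\alpha}\quad(1\le k<r).\qquad\text{Hence}\quad \sum_{k=1}^{r-1}x_{k,k+1}=\sum_{\alpha\in I}\frac1{n_\alpha}.
\]
\item[(iii)] The diagonal entries of $b$ are
\[
b_{j,j}=(-1)^{j+\sigma(j)}\,\frac{\prod_{(l,j)\in I}(-n_{l,j})}{\prod_{(j,l)\in I}n_{j,l}}.
\]
\item[(iv)] The Jacobian determinant of $R$ is $\pm\prod_{(i,j)\in I}n_{i,j}^{\,j-i-1}$. Thus the measure $\prod du_{i,j}$ becomes $\prod|n_{i,j}|^{j-i-1}\,dn_{i,j}$.
\item[(v)] For all $\alpha,\beta\in I$, the function $n_\alpha\,\partial u_\beta/\partial n_\alpha$ is a finite sum $\sum_k c_kf_k$ with
\[
c_k\in\Z\bigl[\{n_\delta,n_\delta^{-1}\mid\delta\prec\alpha\}\bigr]\quad\text{and}\quad f_k\in\Z\bigl[\{u_\gamma\mid\gamma\in I\}\bigr].
\]
\end{enumerate}
\end{thm}

The idea is to work with a better representative of the coset $wuB_-$. We write down a matrix $M$ as a product with one factor for each column of $wn$, and define $wu$ by column reduction of $M$. The shape of $M$ gives (i) and (iv), its triangular factorization gives (ii) and (iii), and its logarithmic derivatives give (v).

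Several ingredients come from earlier work. Induction by removal of the last column, and the ordering that makes the Jacobian triangular, are used in \cite{Kim2}. The matrix $x$ in (ii) turns out to be a product of elementary matrices with parameters $1/n_\alpha$. These are Lusztig's coordinates \cite{Lusztig}, and the passage between them and the Schubert cell is the subject of the twist map of Berenstein, Fomin and Zelevinsky \cite{BFZ,BZ}; see also \cite{MR}. That theory suggested our construction, and formulas of the type (ii)--(iv) are familiar from its applications to Whittaker functions \cite{GLO,Lam}. Blomer and Man \cite[Section 3]{BM} use a similar recursion with bidiagonal matrices to study Kloosterman sums. Our contribution is the matrix $M$, from which the whole theorem can be read off. This includes part (v), which we have not found in the work just mentioned, apart from Kim's.

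Section~\ref{sec:whit} treats the continuation of Jacquet integrals. It is independent of the later sections, and a reader interested only in Theorem~\ref{main} may skip it. We construct $R$ in Section~\ref{sec:formula} and prove the theorem in Sections~\ref{sec:23}--\ref{sec:5}.

\section{Whittaker functionals on $\GL(r,\R)$}\label{sec:whit}
In this section $F=\R$ and $r\ge2$. Let $K=O(r)$ and $\rho_j=(r+1)/2-j$. For $\lambda\in\C^r$ and $\delta\in(\Z/2\Z)^r$, the space $V^\infty_{-\lambda,\delta}$ consists of the $f\in C^\infty(G)$ such that
\[
f(gb)=f(g)\prod_{j=1}^r\sgn(b_{j,j})^{\delta_j}|b_{j,j}|^{\lambda_j+\rho_j}\qquad(g\in G,\ b\in B_-).
\]
The group acts by $(\ell(g)f)(g')=f(g^{-1}g')$. A family $f_\lambda\in V^\infty_{-\lambda,\delta}$ is \emph{flat} if $f_\lambda|_K$ does not depend on $\lambda$. For $x\in N$ put $\phi(x)=\sum_kx_{k,k+1}$ and $\psi(x)=e^{2\pi i\phi(x)}$. The Jacquet integral of $f$ is $\int_N\psi f\,dx$. It converges absolutely for $\lambda$ in a nonempty open set \cite[Section 15.4]{Wallach}, so the following theorem gives its analytic continuation.

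\begin{thm}[{cf.\ \cite[Theorem 2.3]{Kim2}}]\label{existence}
For every $\lambda\in\C^r$ there is a nonzero continuous linear functional $J_\lambda$ on $V^\infty_{-\lambda,\delta}$ with $J_\lambda(\ell(n)f)=\psi(n)J_\lambda(f)$ for $n\in N$. It equals the Jacquet integral whenever that integral converges absolutely, and $J_\lambda(f_\lambda)$ is entire for every flat family $f_\lambda$.
\end{thm}

Kim deduces this from Theorem~\ref{main}. We instead integrate by parts on $N$ itself. The tools are standard: truncation of the integral, as in the $p$-adic case \cite{CS}, nonstationary phase, and Kostant's observation \cite{Kostant} that a principal nilpotent element has trivial centralizer in the opposite unipotent group.

\subsection{Integration by parts}
For $t>0$, the formula $(t\cdot x)_{k,l}=t^{l-k}x_{k,l}$ defines an automorphism of $N$. Homogeneity will refer to these dilations, and we write $h_t(x)=h(t^{-1}\cdot x)$ for a function $h$ on $N$. We write $e_{k,l}$ for the matrix units and $[Y]_+$ for the strictly upper triangular part of a matrix $Y$.

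In this section $\alpha$ runs over the pairs $(i,j)$ with $1\le i\le j\le r$, and $|\alpha|=j-i$. The operator $(D_\alpha f)(g)=\frac{d}{ds}f(\exp(se_{j,i})g)\big|_{s=0}$ preserves $V^\infty_{-\lambda,\delta}$. Splitting $x^{-1}e_{j,i}x$ into its strictly upper and its lower triangular part, we find that on $N$
\[
D_\alpha f=\xi_\alpha f+c_\alpha f,\qquad c_\alpha(x)=\sum_k(\lambda_k+\rho_k)(x^{-1}e_{j,i}x)_{k,k},
\]
where $\xi_\alpha$ is the vector field with value $x[x^{-1}e_{j,i}x]_+$ at $x$. The $(k,l)$-entry of $x^{-1}e_{j,i}x$ is a homogeneous polynomial of degree $l-k+|\alpha|$. Hence $c_\alpha$ and $\dv\xi_\alpha$ are homogeneous of degree $|\alpha|$, and $\xi_\alpha(h_t)=t^{|\alpha|}(\xi_\alpha h)_t$.

\begin{lem}\label{phase}
There are smooth functions $a_\alpha$ on $N\smallsetminus\{1\}$, homogeneous of degree $-|\alpha|-1$, such that $\psi=\sum_\alpha a_\alpha\,\xi_\alpha\psi$.
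\end{lem}
\begin{proof}
Let $S=\sum_ke_{k+1,k}$. The polynomial
\[
P_\alpha=\xi_\alpha\phi=\sum_k(x^{-1})_{k,j}\,x_{i,k+1}=(xSx^{-1})_{i,j}
\]
is homogeneous of degree $|\alpha|+1$. The matrix $xSx^{-1}-S$ is upper triangular, so if every $P_\alpha$ vanishes at $x$, then $x$ commutes with $S$. As $x$ fixes the first basis vector, which is cyclic for $S$, this forces $x=1$. With the even integers $d_\alpha=2\cdot r!/(|\alpha|+1)$, we may therefore take $a_\alpha=P_\alpha^{d_\alpha-1}\big/\bigl(2\pi\sqrt{-1}\sum_\gamma P_\gamma^{d_\gamma}\bigr)$.
\end{proof}

For $h\in C_c^\infty(N)$ put $T_t(h,f)=\int_N\psi\,h_t\,f\,dx$. Let $\|f\|_k$ be the maximum of $\sup_K|D_{\alpha_1}\cdots D_{\alpha_l}f|$ over all products of length $0\le l\le k$.

\begin{lem}\label{decay}
Let $\lambda$ range over a compact set, and let $h$ be supported in a fixed compact subset of $N\smallsetminus\{1\}$. There is a constant $\kappa$ such that, for every $k\ge0$,
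\[
|T_t(h,f)|\ll_k t^{\kappa-k}\,\|h\|_{C^k}\|f\|_k\qquad(t\ge1,\ f\in V^\infty_{-\lambda,\delta}).
\]
\end{lem}
\begin{proof}
If $x\in Kb$ with $b\in B_-$, then $|b_{j,j}|^{\pm1}$ is at most the operator norm of $x^{\pm1}$. On the support of $h_t$ these norms are bounded by a constant times a power of $t$, and so is the volume of the support. This proves the case $k=0$. Now insert Lemma~\ref{phase} and integrate by parts, using $a_\alpha h_t=t^{-|\alpha|-1}(a_\alpha h)_t$ and $\xi_\alpha f=D_\alpha f-c_\alpha f$. We get
\[
T_t(h,f)=-\sum_\alpha\Bigl(t^{-1}\,T_t\bigl((\xi_\alpha+\dv\xi_\alpha-c_\alpha)(a_\alpha h),f\bigr)+t^{-|\alpha|-1}\,T_t(a_\alpha h,D_\alpha f)\Bigr).
\]
Every term gains a factor $t^{-1}$ at the cost of one derivative, and the support of the first argument does not grow. The lemma follows by induction on $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{existence}}
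Choose $\eta\in C_c^\infty(N)$ equal to $1$ near the identity, and define
\[
J_\lambda(f)=\lim_{t\to\infty}T_t(\eta,f).
\]
We have $t\,\partial_t\eta_t=h_t$, where $h=-\sum_{k<l}(l-k)x_{k,l}\,\partial\eta/\partial x_{k,l}$ vanishes near the identity. By Lemma~\ref{decay}, $\partial_tT_t(\eta,f)\ll t^{-2}\|f\|_k$ for $k\ge\kappa+1$. So the limit exists and is continuous in $f$. For a flat family, $\|f_\lambda\|_k$ is locally bounded in $\lambda$, so the entire functions $T_t(\eta,f_\lambda)$ converge locally uniformly. By dominated convergence, $J_\lambda(f)$ is the Jacquet integral whenever $f|_N$ is integrable. Since $f|_N$ can be any element of $C_c^\infty(N)$, we also see that $J_\lambda\ne0$.

Finally, for $n\in N$ the substitution $x\mapsto nx$ gives
\[
T_t(\eta,\ell(n)f)-\psi(n)T_t(\eta,f)=\psi(n)\,T_t(h^{(t)},f),\qquad h^{(t)}(x)=\eta\bigl((t^{-1}\cdot n)x\bigr)-\eta(x).
\]
As $t\to\infty$ we have $t^{-1}\cdot n\to1$. For large $t$, the functions $h^{(t)}$ are therefore supported in a fixed compact subset of $N\smallsetminus\{1\}$, with each derivative bounded uniformly in $t$. By Lemma~\ref{decay}, the right-hand side tends to $0$. \qed

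\section{Formula for the birational map}\label{sec:formula}
From here on, all matrices have entries in the ring $\Z[\{n_\alpha,n_\alpha^{-1}\mid\alpha\in I\}]$. Our identities thus hold at every point of $(F^\times)^{|I|}$.

\subsection{Notation}
Put $p=\sigma(r)$. From top to bottom, the free variables in the last column of $wn$ are
\[
m_k=n_{\pi(k),r}\qquad(p<k\le r).
\]
By \eqref{level}, $m_k$ has level $k$. For $r\ge2$, let $\wt w$ be $w$ with row $p$ and column $r$ deleted, and let $\wt\sigma$ be its analogue of $\sigma$. Thus $\wt\sigma(i)=\sigma(i)$ if $\sigma(i)<p$, and $\wt\sigma(i)=\sigma(i)-1$ if $\sigma(i)>p$. The values of $\wt\sigma$ are in the same relative order as $\sigma(1),\dots,\sigma(r-1)$. Hence the free variables of $\wt w$ are the $n_{i,j}\in V_w$ with $j<r$, and they have the same levels and the same order $\prec$ for $\wt w$ as for $w$.

We call one position in a matrix \emph{earlier} than another if it lies in a column further to the right, or higher up in the same column. The position of a free variable is its position in $wn$. This order differs from $\prec$, which runs through each column in the opposite direction.

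\subsection{The matrix $M$}
Let $A$ be the $r\times r$ matrix for which $z=Ay$ means
\begin{equation}\label{A}
z_k=y_k\quad(k<p),\qquad z_p=y_r,\qquad z_k=m_k(z_{k-1}-y_{k-1})\quad(p<k\le r).
\end{equation}
It is invertible, since these equations are equivalent to
\begin{equation}\label{Ainv}
y_k=z_k\quad(k<p),\qquad y_k=z_k-m_{k+1}^{-1}z_{k+1}\quad(p\le k<r),\qquad y_r=z_p.
\end{equation}

\begin{definition}\label{M}
Set $M_w=(1)$ for $r=1$, and for $r\ge2$ set
\[
M=M_w=A\begin{pmatrix}M_{\wt w}&0\\0&1\end{pmatrix}.
\]
\end{definition}

The three lemmas below are proved by induction on $r$, and each is trivial for $r=1$. The first involves the monomials
\begin{equation}\label{qmu}
q_j=\prod_{(j,l)\in I}(-n_{j,l}),\qquad
\mu_{i,j}=\prod_{\substack{(i,l)\in I\\ l>j}}(-n_{i,l})\prod_{\substack{(l,j)\in I\\ \sigma(l)<\sigma(i)}}n_{l,j}.
\end{equation}

\begin{lem}\label{shape}
\begin{enumerate}
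\item[(a)] Column $j$ of $M$ vanishes above row $\sigma(j)$, and $M_{\sigma(j),j}=q_j$.
\item[(b)] Each entry of $M$ involves only variables at its own position or at earlier ones. For $(i,j)\in I$, the difference $M_{\sigma(i),j}-\mu_{i,j}n_{i,j}$ involves only variables earlier than $n_{i,j}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{A}, the last column of $M$ is
\[
(0,\dots,0,\,1,\,m_{p+1},\,m_{p+1}m_{p+2},\,\dots,\,m_{p+1}\cdots m_r)^T,
\]
with the $1$ in row $p$. It satisfies (a) and (b). For $j<r$, column $j$ is $z=Ay$, where $y$ is column $j$ of $M_{\wt w}$ followed by $y_r=0$. So $z_p=0$, and for $i<r$ the recurrence \eqref{A} gives
\[
z_{\sigma(i)}=\varepsilon_i\,y_{\wt\sigma(i)}+\sum_{k<\wt\sigma(i)}c_{i,k}\,y_k,\qquad
\varepsilon_i=\begin{cases}-n_{i,r}&\text{if }(i,r)\in I,\\ 1&\text{otherwise,}\end{cases}
\]
with $c_{i,k}\in\Z[m_{p+1},\dots,m_r]$. The $m_k$ are earlier than every position in column $j$. Moreover, passing from $\wt w$ to $w$ multiplies $q_j$ by $\varepsilon_j$ and $\mu_{i,j}$ by $\varepsilon_i$. Both claims now follow from those for $\wt w$.
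\end{proof}

\subsection{Formula for $R_w$}
We reduce $M$ by column operations. First divide each column $j$ by $q_j$. Then treat the columns $j=r-1,\dots,1$ in turn. Run through the $l>j$ with $\sigma(l)>\sigma(j)$, in increasing order of $\sigma(l)$, and clear the entry of column $j$ in row $\sigma(l)$ by subtracting that entry times column $l$. Column $l$ has a $1$ in row $\sigma(l)$ and zeros above it, so no higher entry is disturbed. The result has a $1$ at each position $(\sigma(j),j)$, with zeros above it and to its left. It is therefore a matrix
\begin{equation}\label{U}
wu=ML,\qquad u\in N^{w^{-1}},\qquad L\text{ lower triangular},\quad L_{j,j}=q_j^{-1}.
\end{equation}

\begin{definition}\label{R}
We let $R_w$ be the map $(n_\alpha)\mapsto(u_\alpha)$ given by \eqref{U}.
\end{definition}

For example, if $(\sigma(1),\dots,\sigma(4))=(4,1,3,2)$, then
\[
M=\begin{pmatrix}
0&1&0&0\\
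0&0&0&1\\
0&0&-n_{3,4}&n_{3,4}\\
-n_{1,2}n_{1,3}n_{1,4}&n_{1,2}n_{1,3}n_{1,4}&-n_{1,4}(n_{1,3}+n_{3,4})&n_{1,4}n_{3,4}
\end{pmatrix}.
\]
Here only the divisions are needed, and they give the matrix $wu$ of \cite[Section 1.2]{Kim1}.

\section{Parts (\textnormal{ii}) and (\textnormal{iii}) of Theorem~\ref{main}}\label{sec:23}
\begin{lem}\label{factor}
We have $M=xb'$, where $x$ is upper unitriangular, $b'$ is lower triangular, and
\[
x_{k,k+1}=\sum_{n_\alpha\in B_w(k+1)}\frac1{n_\alpha},\qquad b'_{j,j}=\prod_{(l,j)\in I}n_{l,j}.
\]
\end{lem}
\begin{proof}
Let $C$ be the upper unitriangular matrix with
\[
C^{-1}=1-\sum_{p<k\le r}m_k^{-1}e_{k-1,k},
\]
where the $e_{k,l}$ are the matrix units. By \eqref{Ainv}, if $z=Ay$ then $C^{-1}z=(y_1,\dots,y_{r-1},z_r)^T$. The coefficient of $y_r$ in $z_r$ is $v=m_{p+1}\cdots m_r$. Writing $M_{\wt w}=\wt x\,\wt b'$ by induction, we obtain
\[
M=C\begin{pmatrix}1_{r-1}&0\\ *&v\end{pmatrix}\begin{pmatrix}M_{\wt w}&0\\0&1\end{pmatrix}
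=\underbrace{C\begin{pmatrix}\wt x&0\\0&1\end{pmatrix}}_{x}\;\underbrace{\begin{pmatrix}\wt b'&0\\ *&v\end{pmatrix}}_{b'}.
\]
This gives the diagonal of $b'$. Superdiagonal entries add when unitriangular matrices are multiplied. The nonzero superdiagonal entries of $C$ are $C_{k-1,k}=1/m_k$, and $m_k$ has level $k$. This gives the superdiagonal of $x$.
\end{proof}

\begin{proof}[Proof of parts (ii) and (iii)]
By \eqref{U}, we have $wu=xb$ with $b=b'L$. This proves (ii), and shows that
\begin{equation}\label{bjj}
b_{j,j}=\frac{\prod_{(l,j)\in I}n_{l,j}}{\prod_{(j,l)\in I}(-n_{j,l})}.
\end{equation}
Since $\#\{l\mid(j,l)\in I\}-\#\{l\mid(l,j)\in I\}=\sigma(j)-j$, this is the formula in (iii).
\end{proof}

\section{Parts (\textnormal{i}) and (\textnormal{iv}) of Theorem~\ref{main}}\label{sec:14}
\begin{proof}[Proof of parts (i) and (iv)]
We follow Lemma~\ref{shape}(b) through the column reduction. The monomial $q_j$ involves only variables to the right of column $j$. A subtraction changes an entry below the one being cleared by the product of an entry above it and an entry to its right, both of which are earlier. So at every stage each entry involves only variables at its own position or at earlier ones, and at the end
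\begin{equation}\label{triangular}
u_{i,j}=\frac{\mu_{i,j}}{q_j}\,n_{i,j}+(\text{a Laurent polynomial in variables earlier than }n_{i,j}).
\end{equation}
The coefficient $\mu_{i,j}/q_j$ is, up to sign, a Laurent monomial in earlier variables. We can therefore solve \eqref{triangular} for the $n_{i,j}$ one after another, and $R$ is birational. Its components are Laurent polynomials, so it is smooth on $(F^\times)^{|I|}$.

By \eqref{triangular}, the Jacobian matrix is triangular, with determinant $\prod_{(i,j)\in I}\mu_{i,j}/q_j$. A given variable $n_{i,j}$ occurs in $\mu_{i,l}$ when $i<l<j$ and $\sigma(l)<\sigma(i)$. It occurs in $\mu_{l,j}$ when $l<j$ and $\sigma(l)>\sigma(i)$. It also occurs in $q_i$, which appears in the denominator once for each $(l,i)\in I$. Its exponent is thus
\[
\#\{i<l<j\mid\sigma(l)<\sigma(i)\}+\#\{l<j\mid\sigma(l)>\sigma(i)\}-\#\{l<i\mid\sigma(l)>\sigma(i)\}=j-i-1.
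\]
This proves (iv). The determinant does not vanish on $(F^\times)^{|I|}$, which completes (i).
\end{proof}

\begin{rem}
Although the proof does not need this, $R_w$ is the map defined by paths in \cite{Kim1,Kim2}. Let $\widehat w$ be $w$ with the bottom row and column $\pi(r)$ deleted. If $p=r$, then $A$ is the identity. If $p<r$, then $z_1,\dots,z_{r-1}$ in \eqref{A} are obtained from $y_1,\dots,y_{r-2},y_r$ by the recurrence for $\widehat w$. By induction, the same deletion turns $M_w$ into $M_{\widehat w}$, with the variables renamed. Column $\pi(r)$ vanishes above the bottom row, so the deletion also turns $wu$ into $\widehat w\widehat u$. Comparing \eqref{bjj} for $w$ and $\widehat w$ gives $n_{\pi(r),j}=b_{j,j}/\widehat b_{j-1,j-1}$ for $j>\pi(r)$. Hence part (iii) and compatibility with this deletion determine the maps $R_w^{-1}$ recursively. Kim's maps have both properties \cite[Theorem 1.9 and Section 5.1]{Kim2}, so they agree with ours.
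\end{rem}

\section{Part (\textnormal{v}) of Theorem~\ref{main}}\label{sec:5}
Fix $\alpha\in I$. Write $\theta=n_\alpha\,\partial/\partial n_\alpha$ and $\Lambda_\alpha=\Z[\{n_\delta,n_\delta^{-1}\mid\delta\prec\alpha\}]$.

\begin{lem}\label{log}
The matrix $X=(\theta M)M^{-1}$ has entries in $\Lambda_\alpha$.
\end{lem}
\begin{proof}
Suppose first that $n_\alpha=m_k$. Then $\theta M_{\wt w}=0$, so $X=(\theta A)A^{-1}$. Apply $\theta$ to \eqref{A} with $y$ constant. We get $\theta z_l=0$ for $l<k$, then $\theta z_k=z_k$, and $\theta z_l=m_l\,\theta z_{l-1}$ for $l>k$. Hence
\[
X=\sum_{l=k}^r m_{k+1}\cdots m_l\,e_{l,k},
\]
where the coefficient for $l=k$ is $1$. The variables $m_{k+1},\dots,m_r$ lie below $m_k$ in its column, so they belong to $\Lambda_\alpha$ by \eqref{order}.

If $n_\alpha$ is not in the last column, then $\theta A=0$ and
\[
X=A\begin{pmatrix}(\theta M_{\wt w})M_{\wt w}^{-1}&0\\0&0\end{pmatrix}A^{-1}.
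\]
The middle factor has entries in $\Lambda_\alpha$ by induction. So do $A$ and $A^{-1}$, because in this case every $m_k^{\pm1}$ belongs to $\Lambda_\alpha$.
\end{proof}

\begin{proof}[Proof of part (v)]
Differentiating $wu=ML$ gives
\[
u^{-1}\theta u=(wu)^{-1}X(wu)+L^{-1}\theta L.
\]
The left-hand side is strictly upper triangular, and $L^{-1}\theta L$ is lower triangular. Taking strictly upper triangular parts, denoted by $[\,\cdot\,]_+$, we obtain
\[
\theta u=u\,\bigl[u^{-1}w^{-1}Xwu\bigr]_+.
\]
As $u$ is unitriangular, the entries of $u$ and $u^{-1}$ lie in $\Z[\{u_\gamma\mid\gamma\in I\}]$. The entries of $X$ lie in $\Lambda_\alpha$ by Lemma~\ref{log}. So every $\theta u_\beta$ has the required form, and Theorem~\ref{main} is proved.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. \textbf{122} (1996), 49--149.
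\bibitem{BZ} A. Berenstein and A. Zelevinsky, \emph{Total positivity in Schubert varieties}, Comment. Math. Helv. \textbf{72} (1997), 128--166.
\bibitem{BM} V. Blomer and S. H. Man, \emph{Bounds for Kloosterman sums on $\GL(n)$}, arXiv:2208.01295.
\bibitem{CHM} W. Casselman, H. Hecht and D. Mili\v{c}i\'{c}, \emph{Bruhat filtrations and Whittaker vectors for real groups}, Proc. Sympos. Pure Math. \textbf{68} (2000), 151--190.
\bibitem{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. \textbf{41} (1980), 207--231.
\bibitem{GLO} A. Gerasimov, D. Lebedev and S. Oblezin, \emph{New integral representations of Whittaker functions for classical Lie groups}, arXiv:0705.2886.
\bibitem{Jacquet} H. Jacquet, \emph{Fonctions de Whittaker associ\'ees aux groupes de Chevalley}, Bull. Soc. Math. France \textbf{95} (1967), 243--309.
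\bibitem{Kim1} D. Kim, \emph{Schubert cells and Whittaker functionals for $\GL(r,\R)$ part I: Combinatorics}, arXiv:2410.13519.
\bibitem{Kim2} D. Kim, \emph{Schubert cells and Whittaker functionals for $\GL(r,\R)$ part II: Existence via integration by parts}, arXiv:2411.09862.
\bibitem{Kim3} D. Kim, \emph{Integral representations for Bessel functions on $\GL(n,\R)$}, arXiv:2612.04101.
\bibitem{Kostant} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.
\bibitem{Lam} T. Lam, \emph{Whittaker functions, geometric crystals, and quantum Schubert calculus}, Adv. Stud. Pure Math. \textbf{71} (2016), 211--250.
\bibitem{Lusztig} G. Lusztig, \emph{Total positivity in reductive groups}, in: Lie theory and geometry, Progr. Math. \textbf{123}, Birkh\"auser, 1994, 531--568.
\bibitem{MR} B. Marsh and K. Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory \textbf{8} (2004), 212--242.
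\bibitem{MS} S. D. Miller and W. Schmid, unpublished note, 2008, as described in \cite{Kim2}.
\bibitem{Wallach} N. R. Wallach, \emph{Real reductive groups II}, Academic Press, 1992.
\end{thebibliography}

\end{document}
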